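# Exact Moat Growing in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the moat-growing algorithm of Goemans and Williamson can be executed exactly, on arbitrary real edge costs, in $(m+n)\,2^{O(\sqrt{\lg n\lg\lg n})}$ expected time. The best bound we know for an exact execution is $O(n\sqrt m)$, due to Gabow and Pettie. The known near-linear implementations either perturb the process or depend on the numerical precision.

The result follows from a new event queue for inequalities $y_u+y_v\le w_{uv}$ between growing variables. The queue uses random closed walks to guess where the variables are heading. This turns the inequalities into shrinking intervals on a line, which can be watched in bulk.

## 1 Introduction

*Moat growing* is the primal-dual method behind the classical approximation algorithms for Steiner forest, $T$-joins and prize-collecting Steiner tree [AKR95, GW95]. Active clusters of vertices raise their dual variables at unit rate. When the constraint of an edge becomes tight, its two clusters merge. The hard part of an implementation is finding the next tight edge: a cluster can switch between active and inactive many times, and each switch changes the due times of all its edges.

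We isolate this task as an abstract data type. A *contact queue* stores a clock and a simple graph, initially without edges. Each vertex $v$ has a *radius* $y_v$, initially $0$, and is either *moving* or *still*. Moving radii grow at unit rate with the clock. An edge $e=uv$ has a real *length* $w_e$ and a *slack* $s_e=w_e-y_u-y_v$, and it is *tight* if $s_e=0$. The operations are:

- **Insert**$(u,v,w)$: Add an edge of length $w>y_u+y_v$.
- **Delete**$(e)$: Remove the edge $e$.
- **Toggle**$(v)$: Switch $v$ between moving and still.
- **Advance**$(\tau)$: Run the clock until some edge is tight or the time is $\tau$. Remove all tight edges and return them in order of insertion. (If $\tau=\infty$ and no edge has a moving endpoint, do nothing.)

In this paper we show that these operations take subpolynomial amortized time, whatever the lengths are. We write $\lg$ for $\log_2$.

**Theorem 1.1.** *Given $N$, a contact queue with at most $N$ vertices can perform any $N$ operations in $N\cdot2^{O(\sqrt{\lg N\lg\lg N})}$ expected time. Its answers are always correct, and operations may depend on earlier answers. Real numbers are only added, subtracted, halved and compared.*

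**Theorem 1.2.** *Consider the growth phase of the Goemans–Williamson algorithm for Steiner forest, $T$-join or prize-collecting Steiner tree, on a simple graph with $n$ vertices, $m$ edges and nonnegative real costs. It can be executed exactly in $(m+n)\,2^{O(\sqrt{\lg n\lg\lg n})}$ expected time.*

For sparse graphs, this lowers the bound from $O(n^{3/2})$ to $n^{1+o(1)}$. It is an improvement whenever $m\le n^{2-\varepsilon}$. Section 5 proves a more general statement that allows any rule for activating clusters.

The idea is as follows. A simple way to watch an edge is to give half of its slack to each endpoint, and to split again when one endpoint has used its half. This is slow only if many slacks shrink by enormous factors. But then the lengths of those edges are very nearly of the form $z_u+z_v$. For an edge with $w_{uv}=z_u+z_v$, the constraint reads
$$y_u-z_u\le z_v-y_v,$$
where each side depends on one vertex only. One comparison of a maximum with a minimum can then certify many edges.

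Section 3 guesses values $z$ that work for a $1/\mathrm{polylog}\,N$ fraction of the edges, however the radii develop. Section 4 watches the resulting constraints and passes the edges that it cannot handle to a smaller queue.

### 1.1 Previous Work

Moat growing was introduced by Agrawal, Klein and Ravi [AKR95] and brought into its general form by Goemans and Williamson [GW95]. With unit-cost arithmetic, which we also assume, the following exact implementations are known:

- The original one takes $O(n^2\lg n)$ time [GW95].
- Gabow, Goemans and Williamson obtain $O(n^2+n\sqrt{m\lg\lg n})$ [GGW98].
- Klein's bicategory structure gives $O(n\sqrt m\lg n)$ [Kle94].
- Gabow and Pettie's structure for the dynamic vertex minimum problem gives $O(n\sqrt m)$ [GP02].

#### 1.1.1 Edge splitting

Dividing an edge between its endpoints is due to Cole, Hariharan, Lewenstein and Porat [CHLP01]. They limit the number of splits and obtain $O(k(n+m)\lg^2 n)$ time, at an additive loss of $n^{-k}$ in the approximation ratio. Hegde, Indyk and Schmidt [HIS15] obtain $O(dm\lg n)$ time with $d$ bits of precision. Thus fast approximation was already available. What is new here is an exact execution whose running time does not depend on the numbers. We use edge splitting as a subroutine.

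#### 1.1.2 A barrier to looking ahead

The structures of [Kle94, GP02] know at all times which edge is due next. In general this is expensive. Represent a Boolean $n\times n$ matrix by a bipartite graph with unit lengths and zero radii, and set a group of rows and a group of columns moving. The next contact is at time $1/2$ exactly if the selected submatrix contains a one.

Under the online matrix-vector conjecture [HKNS15], a queue that announces its next contact *without advancing the clock* therefore cannot have amortized time $O(N^{1/2-\varepsilon})$. Our queue finds a contact only when the clock gets there.

#### 1.1.3 Tools

We use certificates and failure times as in kinetic data structures [BGH99]. Storing unordered sets between pivots that are added on demand goes back to deferred data structures [KMR88], and it is also the layout of partition-based heaps [BIRW26]. We use this layout for intervals. Random walks with prescribed endpoints were used for routing in expanders by Broder, Frieze and Upfal [BFU94]. The two external results that our proofs need are stated in Section 3.

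## 2 Contact Queue Framework

We work on a real RAM with $O(\lg N)$-bit words and random bits. We assume $N\ge16$, and $\tilde O$ hides factors polylogarithmic in $N$.

We may assume that the graph is bipartite. Keep a left and a right copy of each vertex, toggle them together, and let each edge join the left copy of one endpoint to the right copy of the other. In $e=uv$, the vertex $u$ is always on the left.

The answers of a contact queue are determined by its operations, so they reveal nothing about our random choices. We may therefore regard the whole sequence of operations as fixed.

### 2.1 Certificates

We maintain strict inequalities, called *certificates*, of three kinds:

- An *edge certificate* states $y_u+y_v<w_{uv}$.
- A *cap* states $y_v<c$ for a constant $c$.
- A *cell certificate* states $\max_{u\in U}(y_u-z_u)<\min_{v\in V}(z_v-y_v)$, for vertex sets $U,V$ and constants $z$.

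The *failure time* of a certificate is the first time, from now on, at which it is false if no vertex is toggled. Every certificate belongs to one of the levels defined below. A binary heap orders the certificates by failure time, **with ties broken in favor of the lower level**.

A radius is stored as a constant if it is still, and as an offset from the clock if it is moving. The caps of one vertex on one level are kept in a search tree, and only the smallest is in the heap. A cell certificate has four search trees, for the moving and the still vertices of $U$ and of $V$. Its failure time follows from their four extreme elements. Hence adding, removing or toggling one vertex in a certificate takes $O(\lg N)$ time.

### 2.2 Levels

Let $L=O(\lg^7N)$ be the integer from Lemma 3.3, and put
$$B=2^{\lceil\sqrt{\lg N\lg\lg N}\rceil},\qquad h=\lfloor\log_BN\rfloor,\qquad K=512BL,\qquad \kappa=\lceil\lg L\rceil+1 .$$

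The queue has levels $0,\dots,h$, which hold edge sets $E_0\subseteq\dots\subseteq E_h$. The set $E_h$ contains all edges. Level $0$ has an edge certificate for each of its edges.

On a level $j\ge1$, each edge is either *loose* or belongs to exactly one *block*. A block watches its edges by caps and cell certificates, except for some edges that it has *lent* to the level below. The set $E_{j-1}$ consists of the loose and the lent edges of level $j$.

**Invariant (Size).** Level $j\ge1$ has at most $B^j$ loose edges, at most $B^j$ lent edges and at most $K$ blocks.

**Invariant (Cover).** On the lowest level that contains an edge, there are certificates that together imply that its slack is positive.

By (Size) and $N<B^{h+1}$, we have $|E_j|\le2B^{j+1}$ for all $j$.

To *add* an edge to level $j$, we put it in $E_j$. If $j=0$ we create its edge certificate, and otherwise we call $\mathrm{Loosen}_j$ from Section 4.1. To *remove* an edge from level $j$, we take it out of levels $j,\dots,0$ and out of their blocks and certificates. To *report* an edge, we remove it from level $h$ and put it on the output list.

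The operations are now as follows.

- **Insert** adds the edge to level $h$.
- **Delete** removes the edge from level $h$.
- **Toggle** updates the representation of the radius, the search trees of cell certificates that contain the vertex, and the affected failure times.
- **Advance** repeatedly moves the clock to the next failure time, but not beyond $\tau$, and *repairs* failed certificates in heap order. It returns once all certificates hold and either an edge has been reported or the time is $\tau$.

Insert also ends by repairing any certificates that are false. So all certificates hold between operations.

## 3 Guessing Targets

Each block assigns a real *target* $z_v$ to each of its vertices. The *residual* of an edge $e=uv$ is
$$\rho_e=w_e-z_u-z_v .$$
We want many residuals to be nonnegative and not much larger than the slacks at some future time. The algorithm does not know those slacks.

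A graph is a *$\phi$-expander* if, for every vertex set $A$, at least $\phi\min\{\mathrm{vol}(A),\mathrm{vol}(\bar A)\}$ edges leave $A$. Here $\mathrm{vol}$ is the sum of the degrees.

**Fact 3.1** (Saranurak and Wang [SW19]). *Given a graph with $S$ edges and $\phi\in(0,1)$, a randomized algorithm partitions its vertices in $O(S\lg^4S/\phi)$ time. With probability at least $1/2$, every part induces a $\phi$-expander and $O(\phi S\lg^3S)$ edges join different parts.*

**Fact 3.2** (Sinclair and Jerrum [SJ89]). *Let $P$ be an irreducible reversible Markov chain with stationary distribution $\pi$ and $P(x,x)\ge1/2$ for all $x$. Suppose that $\sum_{x\in A,\,x'\notin A}\pi(x)P(x,x')\ge\gamma\,\pi(A)$ whenever $\pi(A)\le1/2$. Then for all $x,x'$ and $t$,*
$$\left|\frac{P^t(x,x')}{\pi(x')}-1\right|\le\frac{(1-\gamma^2/2)^t}{\min\pi}.$$

**Lemma 3.3.** *There are an integer $L=O(\lg^7N)$ and a randomized algorithm with the following property. The algorithm takes a simple bipartite graph with $S\le N$ edges and their lengths, and computes targets in $\tilde O(S)$ expected time.*

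*Fix in advance any radii $y^*$ and any set of at most $S/(32L)$ exceptional edges, such that every other edge $e=uv$ has $s^*_e:=w_e-y^*_u-y^*_v\ge0$. Call an edge* good *if it is not exceptional and*
$$0\le\rho_e\le L\,s^*_e .$$
*Then the expected number of good edges is at least $S/(128L)$.*

*Proof.* **The chain.** Apply Fact 3.1 with $\phi=c/\lg^3N$. Choose the constant $c$ so that, on success, at most $S/2$ edges join different parts. We treat the parts separately.

Consider a part that induces $m'\ge1$ edges. Let $D_x$ be the degree of $x$ in the part, rounded up to a power of two, and let $Z=\sum_xD_x\le4m'$. Put $P(x,x')=1/(2D_x)$ for each edge $xx'$ of the part, and let the chain stay at $x$ with the remaining probability. This chain is reversible for $\pi(x)=D_x/Z$, and every edge has
$$\pi(x)P(x,x')=\frac1{2Z}.\tag{1}$$

If the part is a $\phi$-expander, Fact 3.2 applies with $\gamma=\phi/4$. So for some $\ell=O(\lg^7N)$ that depends only on $N$,
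$$\tfrac12\pi(x')\le P^t(x,x')\le2\pi(x')\qquad\text{for all }t\ge\ell.\tag{2}$$
We set $L=2\ell+1$.

**The algorithm.** The *signed length* $\operatorname{len}$ of a walk counts $+w_e$ for a step along $e$ from left to right, $-w_e$ for a step from right to left, and $0$ for staying.

Draw a root $r$ from $\pi$. Independently for each vertex $x$ of the part, draw a walk $R_x$ of $\ell$ steps from $x$, conditioned on ending at $r$. Put $z_x=\operatorname{len}(R_x)$ for left vertices and $z_x=-\operatorname{len}(R_x)$ for right vertices. Isolated vertices, and vertices that have no such walk because the decomposition failed, get $z_x=0$.

The numbers $P^t(x,r)$ for $t\le\ell$ are dyadic rationals with $O(\ell\lg N)$ bits. We compute them exactly by $\ell$ matrix-vector products. With $t$ steps to go, the conditioned walk moves from $x$ to $x'$ with probability $P(x,x')P^{t-1}(x',r)/P^t(x,r)$. Using prefix sums, each step is sampled exactly in $\tilde O(1)$ expected time. This gives the time bound.

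**Residuals are closed walks.** From now on assume that the decomposition succeeded. For an edge $e=uv$ of the part, let $C_e$ be the closed walk that steps from $u$ to $v$, follows $R_v$, and then follows $R_u$ backwards. It has $L$ steps, and $\operatorname{len}(C_e)=\rho_e$.

Give a closed walk $C=(x_0,\dots,x_L=x_0)$ the weight $W(C)=\prod_iP(x_i,x_{i+1})$. Rotating $C$ preserves its weight. So does reversing it, because the chain is reversible.

Let $C$ begin with the step from $u$ to $v$, and write $r=x_{\ell+1}$. Let $p_1$ be the product of the transition probabilities of $C$ from $x_1$ to $x_{\ell+1}$, and $p_2$ the product from $x_{\ell+1}$ to $x_L$. The reverse of the second piece has product $p_2\pi(r)/\pi(u)$. By (2) and (1),
$$\Pr[C_e=C]=\pi(r)\cdot\frac{p_1}{P^\ell(v,r)}\cdot\frac{p_2\,\pi(r)/\pi(u)}{P^\ell(u,r)}\ \ge\ \frac{p_1p_2}{4\pi(u)}=\frac Z2\,W(C).\tag{3}$$

**Many closed walks avoid the exceptional edges.** The closed walks that begin with a given step from $x$ to a neighbor $x'$ have total weight $P(x,x')P^{2\ell}(x',x)$. By (1) and (2), this lies between $1/(4Z)$ and $1/Z$.

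Hence the closed walks that move at least once weigh at least $m'/(4Z)$. By rotation, those that use a given edge weigh at most $2L/Z$. Let $\mathcal A$ be the set of closed walks that move at least once and use none of the $d'$ exceptional edges of the part. Then
$$W(\mathcal A)\ge\frac{m'/4-2Ld'}{Z}.\tag{4}$$

**Each such walk has a good starting point.** The signed length of a closed walk does not change if every $w_e$ is replaced by $s^*_e$. Indeed, a vertex is entered and left with opposite signs, so its radius cancels.

Take $C\in\mathcal A$, and reverse it if necessary so that $\operatorname{len}(C)\ge0$. Among its left-to-right steps, choose one whose edge $e$ has the largest $s^*_e$. All values $s^*$ on $C$ are nonnegative, so
$$0\le\operatorname{len}(C)\le L\,s^*_e .$$
Rotate $C$ so that this step comes first, and let $\mathcal G$ be the set of all walks obtained in this way. Each member of $\mathcal G$ arises from at most $2L$ members of $\mathcal A$, all of the same weight. Thus $W(\mathcal G)\ge W(\mathcal A)/(2L)$.

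An edge $e$ is good whenever $C_e\in\mathcal G$. By (3) and (4), the expected number of good edges in the part is at least
$$\frac Z2\,W(\mathcal G)\ge\frac{m'}{16L}-\frac{d'}2 .$$
The sum over all parts is at least $S/(32L)-S/(64L)=S/(64L)$. The decomposition succeeds with probability at least $1/2$, and the lemma follows. ∎

## 4 Blocks

Fix a level $j\ge1$ and write $S=B^j$. A block is created with $S$ edges and never gains any. Its targets are computed once, by Lemma 3.3. Within a block, put
$$a_u=y_u-z_u\ \text{ for left vertices},\qquad b_v=z_v-y_v\ \text{ for right vertices}.$$
The *interval* of an edge $e=uv$ is the open interval $(a_u,b_v)$. It can only shrink, and
$$s_e=\rho_e+(b_v-a_u).\tag{5}$$
If $\rho_e\ge0$, a nonempty interval implies positive slack. An empty interval implies $s_e\le\rho_e$.

A block stores a set of real *pivots*, initially empty, in a search tree with subtree sizes. The pivots cut the line into open *cells*. Each edge $e=uv$ of the block is in one of four states:

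- **Split.** It has caps on $y_u$ and $y_v$ whose constants sum to $w_e$.
- **Pinned** at a pivot $p$. It has the caps $a_u<p$ and $p<b_v$.
- **Floating** in a cell that contains its interval. All floating edges of a cell share one cell certificate, $\max a_u<\min b_v$, taken over their endpoints.
- **Lent** to level $j-1$.

### 4.1 Operations

The first procedure decides the state of an edge in a block. It begins by releasing the edge from its old certificates.

> **Place**$(e=uv)$
> 1. If $e$ is tight, report it.
> 2. Otherwise, if $\rho_e<0$ or $a_u\ge b_v$:
>    - If $e$ has been split fewer than $\kappa$ times in this block, split it, with caps at the current values of $y_u+s_e/2$ and $y_v+s_e/2$.
>    - If not, *expel* $e$ from the block and call $\mathrm{Loosen}_j(e)$.
> 3. Otherwise, if $(a_u,b_v)$ contains pivots, pin $e$ at their median.
> 4. Otherwise, let $e$ float in the cell that contains $(a_u,b_v)$.

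Step 4 can make a cell certificate false at once. That certificate then fails at the current time.

Loose edges wait on the level below until there are enough of them for a block.

> **Loosen**$_j(e)$
> 1. If $e$ is tight, report it and return.
> 2. Make $e$ loose and add it to level $j-1$.
> 3. *(Build.)* If $S$ edges are loose, remove them from level $j-1$, form a new block from them, and Place each of them.
> 4. *(Restart.)* If there are now $K$ blocks, remove all lent edges from level $j-1$, discard all blocks, and call $\mathrm{Loosen}_j$ on each edge they held.

A restart builds at most $|E_j|/S\le2B<K$ blocks, so it does not trigger another restart.

It remains to describe the repairs. If an edge certificate fails, we report its edge. If a cap fails, we Place its edge. A failed cell certificate is repaired as follows.

> **Repair-Cell**
> 1. Among the floating edges of the cell, let $e=uv$ have the largest $a_u$ and let $f=u'v'$ have the smallest $b_{v'}$.
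> 2. If one of these edges has an empty interval, Place it and return.
> 3. *(Collision.)* Otherwise $a_{u'}<b_{v'}\le a_u<b_v$. Record $a_u$ as a future pivot of the block. Take $e$ and $f$ out of the cell, mark them as lent, and add them to level $j-1$.
> 4. *(Refresh.)* If level $j$ has had $S/2$ collisions since its last refresh or restart, do the following in all its blocks. Remove the lent edges from level $j-1$, turn the recorded values into pivots, and Place every edge that is not split.

Builds and refreshes only Place edges that have not been split in their block, so they expel nothing.

### 4.2 Correctness

**Lemma 4.1.** *Both invariants hold after each addition to level $h$, each removal from level $h$ and each repair. No edge is tight when it enters a block. Advance returns the correct answer.*

*Proof.* Builds, refreshes and restarts enforce the three bounds of (Size).

For (Cover), an edge that is loose or lent on level $j$ also lies in $E_{j-1}$. So on its lowest level an edge has an edge certificate, or it is split, pinned or floating. In the first two cases the certificates give $y_u+y_v<w_e$ directly. In the last two they give $a_u<b_v$. Since $\rho_e\ge0$ in these states, (5) gives $s_e>0$.

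Suppose a repair begins on level $i$. By the tie-breaking rule, all certificates on lower levels hold. By (Cover), these levels contain no tight edge. None is added to them during the repair: Loosen tests for tightness, and colliding edges have nonempty intervals and nonnegative residuals. Every block built during the repair takes its edges from a level below $i$, so none of them is tight. During an Insert there are no tight edges at all.

The clock never passes a failure time, so by (Cover) it never passes a time at which an edge is tight. Only tight edges are reported. When Advance returns, all certificates hold, so no tight edge remains. ∎

### 4.3 Potential

A collision shows that two edges of a cell lie on different sides of a point. We show that this cannot happen often.

**Lemma 4.2.** *A block has at most $2S\lg S$ collisions.*

*Proof.* Consider any finite prefix of the execution. For each edge $e$ that collides in the block, choose a point $\xi_e$ in the interval that $e$ has at its last collision, avoiding all recorded values. Intervals only shrink, so $\xi_e$ lies in the interval of $e$ at each of its collisions.

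Let $n_c$ be the number of these points in cell $c$. We use the potential
$$\Phi=\sum_{\text{cells }c}n_c\lg n_c ,$$
which starts at no more than $S\lg S$ and is never negative.

Suppose that cell $c$ has $x\ge1$ collisions between two consecutive refreshes, or before the first one. The $2x$ edges involved are distinct, because a lent edge stays lent until the refresh. A collision of $e$ and $f$ that records $p$ has $\xi_f<p<\xi_e$, and both points lie in $c$. Therefore the median of the $x$ recorded values has at least $x/2$ points of $c$ on each side.

Cutting a cell with $n_1+n_2$ points into cells with $n_1$ and $n_2$ points lowers $\Phi$ by
$$n_1\lg\frac{n_1+n_2}{n_1}+n_2\lg\frac{n_1+n_2}{n_2}\ \ge\ \min\{n_1,n_2\}.$$
So the median lowers $\Phi$ by at least $x/2$, and the other new pivots do not raise it. To count the last collisions, imagine one more refresh at the end. Every collision is then paid for by a drop of $1/2$ in $\Phi$. ∎

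### 4.4 The Number of Blocks

Let $I_j$ be the number of times that an edge is added to level $j$, and let $X_j$ be the number of blocks built on level $j$. Expulsions and restarts on level $j$ do not count towards $I_j$, since their edges stay in $E_j$.

**Lemma 4.3.** $\ S\cdot\mathbb E[X_j]\le256L\,\bigl(\mathbb E[I_j]+64BLN\bigr).$

*Proof.* **Epochs.** An edge *expires* when it is deleted, or at the instant the clock makes it tight, before any repair at that time. Edges expire in *batches*: a single deletion, or all edges that become tight together. The batches depend only on the sequence of operations.

Go through the batches in order. Make a *cut* at a batch if it brings the number of expirations since the previous cut above $S/(32L)$. There are at most $32LN/S$ cuts. They divide the execution into *epochs*, and the batch at a cut belongs to no epoch. So at most $S/(32L)$ edges expire within an epoch. Epochs are used only in the analysis.

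**Good edges stay.** Consider a build, and condition on everything before it. This fixes the edges of the block and the current epoch. Let $y^*$ be the radii at the end of that epoch.

By Lemma 4.1, no edge of the block has expired yet. Declare those that expire within the epoch exceptional. All others have $s^*_e\ge0$. Lemma 3.3 applies, and the block has at least $S/(128L)$ good edges in expectation.

We claim that a good edge $e$ is not expelled during the epoch. Throughout the epoch its slack is positive and at least $s^*_e$. Since $\rho_e\ge0$, it is first split when its interval is empty, and then $s_e\le\rho_e$ by (5). If $\rho_e=0$, this cannot happen during the epoch.

Suppose $\rho_e>0$. Whenever a cap of a split edge fails, the slack is at most half of what it was at the split. So at an expulsion we would have
$$s_e\le\rho_e/2^\kappa<\rho_e/L\le s^*_e,$$
which is impossible. This proves the claim.

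**Counting.** We bound the number of pairs (block, good edge of that block). A *visit* of an edge lasts from its addition to level $j$ until its removal from that level. Charge the first pair of each visit to the addition.

Between two consecutive pairs of a visit, the edge has left the earlier block. Either there was a restart, or the edge was expelled, in which case there was a cut by the claim. Charge the later pair to this restart or cut. Each restart or cut is charged at most once for each of the at most $2BS$ edges then in $E_j$.

There are at most $X_j/K$ restarts. Taking expectations,
$$\frac{S}{128L}\,\mathbb E[X_j]\ \le\ \mathbb E[I_j]+2BS\left(\frac{\mathbb E[X_j]}{K}+\frac{32LN}{S}\right).$$
Since $2B/K=1/(256L)$, rearranging gives the lemma if $\mathbb E[X_j]$ is finite.

In general, apply the same count to the first $x$ builds only. It gives the bound for $\min\{X_j,x\}$, and we let $x\to\infty$. ∎

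### 4.5 Amortized Cost

**Lemma 4.4.** *For some $\lambda=O(L^2\lg N)$, all levels satisfy $\mathbb E[I_j]\le(2\lambda)^{h-j}BN$.*

*Proof.* An edge is added to level $j-1$ when it becomes loose or is lent on level $j$. A loose edge stays loose until it enters a block or its visit ends. So edges become loose at most $SX_j+I_j$ times. By Lemma 4.2, edges are lent at most $4S\lg S\cdot X_j$ times. Hence
$$I_{j-1}\le I_j+(1+4\lg S)\,SX_j .$$
By Lemma 4.3, $\mathbb E[I_{j-1}]\le\lambda(\mathbb E[I_j]+BN)$ for a suitable $\lambda=O(L^2\lg N)$. The lemma follows from $I_h\le N$ by induction. ∎

*Proof of Theorem 1.1.* Correctness is Lemma 4.1. We first bound the work on a level $j\ge1$, leaving out Toggle and the work on lower levels.

- Adding and removing edges takes $\tilde O(I_j)$ time.
- Each build takes $\tilde O(S)$ expected time, and each restart takes $\tilde O(BS)$ time besides its builds.
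- By Lemma 4.2 there are $\tilde O(SX_j)$ collisions and at most $4X_j\lg S$ refreshes. Each refresh takes $\tilde O(BS)$ time.
- Builds and refreshes together call Place $\tilde O(BSX_j)$ times. We charge every other call of Place to the latest such call for the same edge.

Each call is charged $O(\lg N)$ times. When a cap of a pinned edge fails, its pivot has left the interval, so the number of pivots in the interval has at least halved. A floating edge is placed again only once its interval is empty. After that an edge is split at most $\kappa$ times.

Thus level $j$ takes $\tilde O(\mathbb E[I_j]+BS\,\mathbb E[X_j])$ expected time. Level $0$ takes $\tilde O(\mathbb E[I_0])$.

Now consider Toggle. Between operations all certificates hold. If a left vertex $u$ has a floating edge in the cell $(p,p')$, then $p\le a_u<p'$. So $u$ occurs in at most one cell certificate per block, and the same is true for right vertices. A Toggle therefore updates $O(hK)$ cell certificates, $O(h)$ smallest caps and at most $2B$ edge certificates. This takes $\tilde O(B)$ time.

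By Lemmas 4.3 and 4.4, the total expected time is $\tilde O\bigl(B^2(2\lambda)^hN\bigr)$. We have $\lg\lambda=O(\lg\lg N)$ and $h\le\sqrt{\lg N/\lg\lg N}$. So the total is $N\cdot2^{O(\sqrt{\lg N\lg\lg N})}$. ∎

## 5 Moat Growing

We describe the process in a form that leaves the activation rule open. The input is a simple graph with costs $c_e\ge0$. The vertices are partitioned into *clusters*, initially singletons, and each cluster is active or inactive. Each vertex has a value $d(v)$, initially $0$.

An edge $uv$ is *eligible* if it joins two different clusters, at least one of them is active, and $d(u)+d(v)=c_{uv}$. If there is an eligible edge, one such edge is added to the forest and its clusters merge. Otherwise time passes, and $d(v)$ grows at unit rate for all $v$ in active clusters. The dual variable of a cluster is the total time for which it was active.

A *controller* decides whether a new cluster is active. It may also announce deadlines at which it changes the activity of existing clusters. An *exact execution* outputs the forest, the merge times and the dual variables of this process, for some way of breaking ties between eligible edges.

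**Theorem 5.1.** *If the controller uses $O(n)$ deadlines and changes of activity, an exact execution takes $(m+n)\,2^{O(\sqrt{\lg n\lg\lg n})}$ expected time, plus the time of the controller.*

*Proof.* Represent each cluster $C$ by one vertex of a contact queue, which is moving exactly when $C$ is active. For $v\in C$, store an offset $o_v$ with $d(v)=y_C+o_v$.

All edges between the same two clusters lose slack at the same rate from now on. So we keep only one of least slack, in a search tree indexed by the pair of clusters. If a discarded edge is ever eligible, then so is the edge kept between its clusters.

A kept edge $uv$ of positive slack is stored in the queue with length $c_{uv}-o_u-o_v$. A kept edge of zero slack is stored in a *tight list* at each of its two clusters. We also maintain the set of active clusters whose tight list is nonempty.

If this set is nonempty, it supplies an eligible edge, and we merge along it. Otherwise we call Advance with the next deadline, and move the returned edges to the tight lists.

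The *size* of a cluster is its number of vertices plus the sum of their degrees in the input. In a merge, the larger cluster keeps its queue vertex. We update the offsets in the smaller cluster and take its kept edges out of the queue and the tight lists. We then put them back at the merged cluster, discarding loops and parallel edges as above.

A merge takes a number of operations linear in the smaller size. A vertex is in the smaller cluster $O(\lg n)$ times. Every Advance but the last returns an edge or reaches a deadline. So there are $O((m+n)\lg n)$ queue operations, with $O(\lg n)$ further work for each, and Theorem 1.1 applies. ∎

*Proof of Theorem 1.2.* We implement the controllers of [GW95].

For $T$-joins, a cluster is active if it contains an odd number of terminals. This takes one bit per cluster.

For Steiner forest, given as disjoint terminal sets, a cluster is active if it contains some but not all vertices of one of the sets. We keep these counts in a search tree per cluster and merge the smaller tree into the larger.

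For prize-collecting Steiner tree, the cluster of the root is inactive. Any other cluster grows until the dual variables inside it sum to its total prize. This gives one deadline per cluster, and we keep the deadlines in a heap.

Each controller takes $O(n\lg^2n)$ time and uses $O(n)$ deadlines and changes of activity. ∎

## 6 Conclusion

Moat growing can be executed exactly in almost-linear time, for every activation rule with $O(n)$ switches and deadlines and with no assumption on the costs. The queue relies on two properties of the process: radii never decrease, and each constraint has two variables. The second property lets the unknown future radii cancel along closed walks.

Two questions remain. Our queue is randomized, and we do not know how to choose targets deterministically. Also, each level passes a polylogarithmic multiple of its insertions to the level below, which is the source of the subpolynomial overhead. A polylogarithmic bound would need another way to hold edges while they wait for a block.
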